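\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title{\Large Harmonic measures of small dimension on the boundary of a hyperbolic space: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Le Prince proved that every non-elementary group acting properly discontinuously on a Gromov hyperbolic space carries a symmetric random walk whose harmonic measure has arbitrarily small pointwise dimension. We give a short proof that needs no asymptotic entropy, rate of escape, Busemann function or ergodic theorem. We first show that a stationary measure has dimension $O(s)$ when the $s$-th power of the boundary metric is contracted on average. We then obtain such a contraction, with $s$ as small as we like, from a single step of the walk.

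\vspace{0.5cm}

\noindent\textbf{Keywords:} random walk, hyperbolic space, harmonic measure, pointwise dimension, contraction on average.

\noindent\textbf{MSC:} 60G50, 20F67, 28A78.

\section*{Introduction}

Consider a non-elementary group $G$ of isometries of a hyperbolic space $(X,d)$, acting properly discontinuously, and a symmetric probability measure $\mu$ whose support generates $G$. The random walk driven by $\mu$ converges to the boundary $\partial X$, and the law $\nu$ of its limit is the harmonic measure. Le Prince \cite{LP} showed that $\mu$ can be chosen so that the dimension of $\nu$, for a visual metric $d_a$, is as small as one wishes. Our purpose is to prove this theorem by elementary means.

The argument of \cite{LP} has two parts. The first is the inequality
\begin{equation}\label{hl}
\dim\nu\leq \frac{h}{l\log a}
\end{equation}
between the dimension, the asymptotic entropy $h$ and the rate of escape $l$. It rests on Kingman's theorem and on a lemma of Kaimanovich \cite{K98}. The second part shows that $l$ becomes large when a fixed weight is placed on high powers of a hyperbolic element. It uses an integral formula for $l$ in terms of Busemann functions, the quasi-convexity of the distance, and a uniform lower bound for the harmonic measure of open sets. The same plan is followed for matrix groups in \cite{KLP}. Since then Tanaka \cite{T} has shown that (\ref{hl}) is an equality, under a growth condition, and the method of pivotal times has given very general lower bounds on $l$ (\cite{Gou}, \cite{FT}). These results offer other ways to carry out the two parts, but they are themselves much harder than the theorem in question.

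\vspace{5pt}

The proof below involves neither $h$ nor $l$. In Section \ref{relation} we use stationarity and the Borel--Cantelli lemma to bound the dimension of $\nu$ by a multiple of $s$, assuming that $d_a^{\,s}$ is contracted on average. In Section \ref{construction} we give weight $1/5$ to a fixed measure on generators, and weight $1/5$ to each of four elements of length about $k$ that point in different directions. Whatever the point $x\in X$, at least three of these four elements move it away from the origin by about $k$. The required contraction, with $s$ of order $1/k$, then comes down to the inequality
$$\tfrac15\big(1+2+3\cdot\tfrac12\big)<1 .$$
Together these two steps give the following statement.

\vspace{5pt}

\noindent\textbf{Theorem \ref{main}}
{\em Let $G$ be a non-elementary group of isometries of a hyperbolic space, acting properly discontinuously, and let $\epsilon>0$. Then $G$ carries a symmetric probability measure, with finite first moment and with support generating $G$, whose harmonic measure $\nu$ satisfies $\overline{\dim}_P\,\nu(\xi)<\epsilon$ for $\nu$-almost every $\xi$. If $G$ is finitely generated, this measure can be taken with finite support.}

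\vspace{5pt}

\noindent The singularity of $\nu$ with respect to Hausdorff measure follows at once (Corollary \ref{singular}). We do not recover (\ref{hl}), which holds for general walks and has its own interest.

\vspace{5pt}

Several ideas are borrowed. Placing a fixed weight on long elements is Le Prince's idea. Our four elements form a rudimentary Schottky set in the sense of \cite{BMSS} and \cite{Gou}. Inequalities like that of Lemma \ref{onestep} are used, for a high convolution power and a small exponent, in the study of linear progress (\cite{MS}, \cite{Su}). Average contraction of a small power of a boundary metric goes back to Le Page \cite{Pa}. The closest relative of Proposition \ref{dimension} is the bound of Nicol, Sidorov and Broomhead \cite{NSB} for systems in $\mathbb{R}^d$ that contract on average. They also start from the inequality $\nu\geq\mu^n(g)\,g\nu$, and they use ergodic theorems to control the lower pointwise dimension. Our contribution is to notice that the contraction can be checked in one step, at a rate independent of $k$, and that this alone proves the theorem.

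\section{Preliminaries and notations}\label{prelim}

\subsection{Hyperbolic spaces}

Our setting is that of \cite{LP}; see \cite{CDP} and \cite{GH} for background. The space $(X,d)$ is proper and geodesic, with origin $o$. For $x,y\in X$ and an isometry $g$ we put
$$|x|=d(o,x),\qquad |g|=|go|=|g^{-1}|,\qquad (x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big)\geq0 .$$
Hyperbolicity gives a constant $\delta\geq 0$ such that, for all $x,y,z\in X$,
\begin{equation}\label{hyp}
(x|z)\geq\min\{(x|y),(y|z)\}-\delta .
\end{equation}
Isometries act continuously on $X\cup\partial X$. We fix a visual metric $d_a$ on $\partial X$ with parameter $a>1$, that is, a metric comparable to $a^{-(\xi|\eta)}$. If two sequences of points of $X$ satisfy $y_i\to\xi$ and $z_i\to\eta$, every limit value of $(y_i|z_i)$ lies within $2\delta$ of $(\xi|\eta)$. So there is a constant $\lambda$ such that, for all such sequences,
\begin{equation}\label{visual}
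d_a(\xi,\eta)\leq\lambda\,\liminf_{i\to\infty}\,a^{-(y_i|z_i)} .
\end{equation}

Throughout, $G$ is a group of isometries of $X$ acting properly discontinuously. Thus $\{g\in G:|g|\leq R\}$ is finite for every $R$, and $G$ is countable. We assume that $G$ is non-elementary: the orbit $Go$ has at least three accumulation points in $\partial X$. We use this only through the classical existence of two independent hyperbolic elements.

\begin{Prop}[{\cite[\S 8.2]{Gr}; see also \cite[Chapter 6, in particular Proposition 6.4.1]{DSU}}]\label{two}
There are $u,v\in G$ such that $u^no$, $u^{-n}o$, $v^no$ and $v^{-n}o$ converge, as $n\to+\infty$, to four distinct points of $\partial X$.
\end{Prop}

\subsection{Random walk}

Let $\mu$ be a symmetric probability measure whose support generates $G$. It has finite first moment if $\sum_g\mu(g)|g|<\infty$. Let $x_n=h_1\cdots h_n$, where the $h_i$ are independent with law $\mu$. The law of $x_n$ is the convolution power $\mu^n$. Almost surely $x_no$ converges to a point of $\partial X$ (\cite{K00}; for the measures built below, see also Remark \ref{convergence}). The law $\nu$ of this point is the harmonic measure. Conditioning on $x_n$ shows that it is stationary:
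\begin{equation}\label{stat}
\nu=\sum_g\mu^n(g)\,g\nu\qquad(n\geq1),
\end{equation}
where $g\nu$ is the image of $\nu$ under $g$. We need no other property of $\nu$.

\subsection{Dimension}

Let $B(\xi,r)$ be the open ball of $(\partial X,d_a)$. The upper pointwise dimension of $\nu$ at $\xi$ is
$$\overline{\dim}_P\,\nu(\xi)=\limsup_{r\to0}\frac{\log\nu B(\xi,r)}{\log r} .$$
The function $\xi\mapsto\nu B(\xi,r)$ is lower semicontinuous, hence Borel.

\section{Relation between average contraction and pointwise dimension}\label{relation}

\begin{Prop}\label{dimension}
Let $\mu$ be a probability measure on $G$ with $\sum_g\sqrt{\mu(g)}\leq M<\infty$. Suppose that there are $s>0$, $0<\rho<1$ and $A>0$ such that
\begin{equation}\label{contr}
\sum_g\mu^n(g)\,d_a(g\xi,g\eta)^s\leq A\rho^n
\qquad\text{for all $n\geq1$ and $\xi,\eta\in\partial X$.}
\end{equation}
Then every probability measure $\nu$ on $\partial X$ satisfying (\ref{stat}) has
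$$\overline{\dim}_P\,\nu(\xi)\leq \frac{4s\log(2M)}{\log(1/\rho)}\qquad\text{for $\nu$-almost every $\xi$.}$$
\end{Prop}

\begin{proof}
Set
$$r_n=\rho^{n/(2s)},\qquad m_n=(2M)^{-2n},\qquad E_n=\{\xi:\nu B(\xi,r_n)<m_n/2\} .$$
We estimate $\nu(E_n)=\sum_g\mu^n(g)\,g\nu(E_n)$ by splitting the sum in two.

The square root is subadditive, so $\sum_g\sqrt{\mu^n(g)}\leq M^n$. Hence the elements $g$ with $\mu^n(g)<m_n$ contribute at most $\sqrt{m_n}\,M^n=2^{-n}$.

If $\mu^n(g)\geq m_n$, then $\nu\geq m_n\,g\nu$ by (\ref{stat}). So for each $\xi\in E_n$, more than half of the mass of $g\nu$ lies outside $B(\xi,r_n)$. Therefore
$$\tfrac12\,r_n^s\;g\nu(E_n)\leq\iint d_a(\xi,\eta)^s\,d(g\nu)(\eta)\,d(g\nu)(\xi)
=\iint d_a(g\xi,g\eta)^s\,d\nu(\eta)\,d\nu(\xi).$$
By (\ref{contr}), these elements contribute at most $2r_n^{-s}A\rho^n=2A\rho^{n/2}$.

Thus $\sum_n\nu(E_n)<\infty$, and $\nu$-almost every $\xi$ lies in only finitely many $E_n$. For such a point, for $n$ large and $r_{n+1}\leq r<r_n$, we have
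$$\frac{\log\nu B(\xi,r)}{\log r}\leq\frac{\log(2/m_{n+1})}{\log(1/r_n)} .$$
The right side tends to $4s\log(2M)/\log(1/\rho)$.
\end{proof}

\section{Construction}\label{construction}

We now build measures $\mu_k$ to which Proposition \ref{dimension} applies, with $M$ and $\rho$ fixed and with $s$ tending to $0$.

\subsection{The sequence $(\mu_k)$}

Take a list $g_1,g_2,\dots$ of generators of $G$, finite if $G$ is finitely generated. Let $\mu_0$ be the probability measure proportional to $\sum_j2^{-j-|g_j|}(\delta_{g_j}+\delta_{g_j^{-1}})$. It is symmetric, and
\begin{equation}\label{moments}
\sum_g\mu_0(g)\,2^{|g|}<\infty,\qquad M:=4+\sum_g\sqrt{\mu_0(g)}<\infty .
\end{equation}
Take $u,v$ as in Proposition \ref{two}. For $k\geq1$, let $p_k$ and $q_k$ be the least positive integers with $|u^{p_k}|\geq k$ and $|v^{q_k}|\geq k$, and put
$$S_k=\{u^{p_k},\,u^{-p_k},\,v^{q_k},\,v^{-q_k}\} .$$
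With $D=\max\{|u|,|v|\}$, minimality gives $k\leq|\sigma|\leq k+D$ for $\sigma\in S_k$. Since $p_k,q_k\geq k/D$, the four points $\sigma o$ tend to four distinct boundary points as $k\to\infty$. By (\ref{visual}) there is then a constant $C$ such that, for all large $k$, the set $S_k$ has four elements and
\begin{equation}\label{sep}
(\sigma o|\tau o)\leq C\qquad\text{for distinct }\sigma,\tau\in S_k .
\end{equation}
For these $k$ we define
$$\mu_k=\frac15\Big(\mu_0+\sum_{\sigma\in S_k}\delta_\sigma\Big).$$
This probability measure is symmetric and its support generates $G$. By (\ref{moments}) it has finite first moment and $\sum_g\sqrt{\mu_k(g)}\leq M$.

\subsection{Estimate of the contraction}

From now on $\rho=19/20$.

\begin{Lem}\label{onestep}
For all large $k$ and all $x\in X$,
$$\sum_g\mu_k(g)\,2^{(|x|-|gx|)/k}\leq\rho .$$
\end{Lem}

\begin{proof}
For every $g\in G$ we have
$$|x|-|gx|=2(g^{-1}o|x)-|g|\qquad\text{and}\qquad|x|-|gx|\leq|g| .$$
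The set $S_k$ is symmetric, so by (\ref{hyp}) and (\ref{sep}) at most one $\sigma\in S_k$ satisfies $(\sigma^{-1}o|x)>C+\delta$. Hence $|x|-|\sigma x|\leq 2C+2\delta-k$ for three elements of $S_k$, and $|x|-|\sigma x|\leq k+D$ for the fourth. The sum is therefore at most
$$\frac15\Big(\sum_g\mu_0(g)\,2^{|g|/k}+2^{(k+D)/k}+3\cdot2^{(2C+2\delta-k)/k}\Big).$$
This bound does not depend on $x$. By (\ref{moments}) and dominated convergence, it tends to $\frac15(1+2+\frac32)=\frac9{10}<\rho$.
\end{proof}

\begin{Prop}\label{boundary}
For all large $k$, the measure $\mu_k$ satisfies (\ref{contr}) with $s=\dfrac{\log2}{k\log a}$ and $A=\lambda^s$.
\end{Prop}

\begin{proof}
For $y,z\in X$ put $\varphi(y,z)=2^{-(y|z)/k}=a^{-s(y|z)}\leq1$. Since $d(gy,gz)=d(y,z)$,
$$\frac{\varphi(gy,gz)}{\varphi(y,z)}=\sqrt{2^{(|y|-|gy|)/k}\;2^{(|z|-|gz|)/k}} .$$
Lemma \ref{onestep} and the Cauchy--Schwarz inequality give $\sum_g\mu_k(g)\varphi(gy,gz)\leq\rho\,\varphi(y,z)$. Iterating, we get
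\begin{equation}\label{inside}
\sum_g\mu_k^n(g)\,\varphi(gy,gz)\leq\rho^n\qquad(y,z\in X).
\end{equation}
Given $\xi,\eta\in\partial X$, choose points of $X$ with $y_i\to\xi$ and $z_i\to\eta$. By (\ref{visual}), $d_a(g\xi,g\eta)^s\leq\lambda^s\liminf_i\varphi(gy_i,gz_i)$ for every $g$. Fatou's lemma and (\ref{inside}) now give (\ref{contr}).
\end{proof}

\section{Main result}

\begin{theo}[Le Prince \cite{LP}]\label{main}
Let $G$ be a non-elementary group of isometries of a hyperbolic space, acting properly discontinuously, and let $\epsilon>0$. Then $G$ carries a symmetric probability measure, with finite first moment and with support generating $G$, whose harmonic measure $\nu$ satisfies $\overline{\dim}_P\,\nu(\xi)<\epsilon$ for $\nu$-almost every $\xi$. If $G$ is finitely generated, this measure can be taken with finite support.
\end{theo}

\begin{proof}
The measures $\mu_k$ have the required symmetry, moment and support. For $k$ large, Propositions \ref{dimension} and \ref{boundary} show that the harmonic measure $\nu_k$ of $\mu_k$ satisfies
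$$\overline{\dim}_P\,\nu_k(\xi)\leq\frac1k\cdot\frac{4\log2\,\log(2M)}{\log a\,\log(20/19)}\qquad\text{for $\nu_k$-almost every $\xi$.}$$
As $M$ does not depend on $k$, the right side is less than $\epsilon$ for $k$ large.
\end{proof}

The consequence for the type of $\nu$ drawn in \cite{LP} also follows directly, with no appeal to ergodicity or to covers of finite multiplicity.

\begin{Cor}\label{singular}
The measure $\nu$ of Theorem \ref{main} is singular with respect to the $t$-dimensional Hausdorff measure on $\partial X$, for every $t>\epsilon$. In particular, if $X$ is a Cayley graph of a non-elementary hyperbolic group $G$, then $\nu$ can be made singular with respect to the Hausdorff measure of $\partial G$.
\end{Cor}

\begin{proof}
The sets $Z_j=\{\xi:\nu B(\xi,r)\geq r^\epsilon\text{ for all rational }r\in(0,1/j)\}$ are Borel, and their union has full measure. Fix a rational $r<1/j$. Points of $Z_j$ at mutual distance at least $2r$ are centres of disjoint balls of radius $r$, so there are at most $r^{-\epsilon}$ of them. A maximal such family gives a cover of $Z_j$ by at most $r^{-\epsilon}$ balls of radius $2r$. Since $r^{-\epsilon}(4r)^t\to0$, each $Z_j$ has zero $t$-dimensional Hausdorff measure. For the last assertion, take $t=\dim_H\partial G$, which is positive by \cite{Coo}, and $\epsilon<t$.
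\end{proof}

\begin{Rem}\label{convergence}
For $\mu_k$ with $k$ large, even the existence of the harmonic measure follows from (\ref{inside}). Conditioning on $h_{n+1}$, that inequality bounds the expectation of $\varphi(x_no,x_{n+1}o)$ by $\rho^n$. By Markov's inequality and the Borel--Cantelli lemma, there is almost surely an $N$ such that
$$(x_no|x_{n+1}o)\geq bn\quad\text{for } n\geq N,\qquad\text{where } b=\tfrac k2\log_2(1/\rho).$$
Take $k$ so large that $b\geq\delta$. Then (\ref{hyp}) and induction on $m-n$ give $(x_no|x_mo)\geq bn-\delta$ for $m>n\geq N$. Hence $x_no$ converges to a point of $\partial X$.
\end{Rem}

\end{document}
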